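# One-Loop Matching of the Scalar Quark Current onto Four-Parton Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power corrections to two-jet cross sections involve hard scattering operators with up to three fields in one collinear sector. One-loop Wilson coefficients have so far been available only for operators with at most three partons in total. We compute the one-loop coefficients of all $\mathcal O(\lambda^2)$ four-parton operators with three fields in one sector for the scalar quark current in Soft Collinear Effective Theory. The results are in closed form, exact in the dimensional regulator, and have full color dependence. They complete the one-loop hard matching for the $\mathcal O(\lambda^2)$ cross sections of $H\to b\bar b$ and $b\bar b\to H$, and give the first nonzero coefficients of twelve four-quark helicity operators.

## 1 Introduction

Soft Collinear Effective Theory (SCET) [1] expands collider observables in a small parameter $\lambda$, with the process dependence contained in the Wilson coefficients of hard scattering operators. For event shapes such as thrust the first power correction is of order $\lambda^2$. Bases to this order were constructed and matched at tree level for the vector current [2], for gluon fusion [3], and by Chang, Stewart and Vita for the scalar current [4]. Anomalous dimensions were studied in Refs. [5, 6].

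Less is known about the coefficients at one loop. At $\mathcal O(\lambda)$ they were computed for the scalar current in Refs. [7, 8] and for the vector current in Ref. [9]. The closest work to ours is that of Beneke, Rusov and Stillger [10], who matched vector and scalar currents onto two-parton and three-parton operators through $\mathcal O(\lambda^2)$. They leave out operators with four fields. Those with three fields in one sector, of type (A0,C2) in their notation, interfere with the leading power operator and so enter the cross section at the same power.

In this paper we compute all of these coefficients at one loop for the interaction $H\bar bb$, with massless quarks and the Yukawa coupling factored out. They comprise 24 of the 48 helicity operators of Ref. [4]. Twenty of them contribute to the $\mathcal O(\lambda^2)$ cross section, and twelve of those vanish at tree level. The only coefficients in that basis that remain unknown at one loop belong to the four operators with a gluon in each sector, which do not contribute at this power [4].

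We treat one collinear sector as a background field, as in Ref. [9], and apply light-front perturbation theory [11] to the hard lines. Every loop then reduces to a divided difference of a single power function.

Sec. 2 sets up the method and Sec. 3 defines the operators. The matching is carried out in Sec. 4, where the main results are Eqs. (4.12)–(4.15), (4.16) and (4.19). Cross checks are given in Sec. 5 and App. A, and we conclude in Sec. 6.

## 2 SCET Matching in a Collinear Background

We use the building blocks $\chi_n$, $\mathcal B_{n\perp}$ and $\chi_{\bar n}$ of Ref. [4], with $n\cdot\bar n=2$ and zero total transverse momentum in each sector. The $\bar n$-collinear quark field has label $\omega_2$, and the $n$-collinear fields have labels $\omega_1,\omega_3,\omega_4$. We write

$$\omega_{ij}=\omega_i+\omega_j,\qquad \Omega=\omega_1+\omega_3+\omega_4,\qquad d=4-2\epsilon,\qquad \bar\epsilon=1-\epsilon .$$

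In intermediate steps all momenta are incoming and $\omega_2=1$.

### 2.1 Fields and equations of motion

Bare Wilson coefficients are given by the hard region of the QCD diagrams [12]. We take the $n$-collinear fields to be a solution of the classical equations of motion in the gauge $\bar n\cdot A=0$, where they equal the building blocks. All other lines are fluctuations about this solution. For the gluon fluctuation we choose the background covariant gauge $n\cdot a=0$, so that $a^\mu=\alpha n^\mu+a_\perp^\mu$ and ghosts decouple.

Define $\mathcal E=i\bar n\cdot D$, $\mathcal M=in\cdot D$ and $\Pi_i=iD^i$. Let $\sigma_i=i\gamma^i$, so that $\{\sigma_i,\sigma_j\}=2\delta_{ij}$ in the $2\bar\epsilon$ transverse dimensions, and write $\hat p=\sigma_ip_i$. Decompose

$$\psi=\xi-\tfrac i2(n\cdot\gamma)\eta,\qquad \bar\psi=\tfrac12\xi^\dagger(\bar n\cdot\gamma)+i\eta^\dagger,$$

with all components projected by $(\bar n\cdot\gamma)(n\cdot\gamma)/4$. The quark Lagrangian and the current $\bar\psi\psi=iJ$ become

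$$\mathcal L_q=\xi^\dagger\mathcal E\xi+\eta^\dagger\mathcal M\eta-\xi^\dagger\hat\Pi\eta-\eta^\dagger\hat\Pi\xi,\qquad J=\eta^\dagger\xi-\xi^\dagger\eta . \tag{2.1}$$

The gluon fluctuation enters through $\mathcal E\to\mathcal E+2g\alpha$ and $\Pi_i\to\Pi_i+ga_i$. Eliminating $\eta$ gives the quark propagator and vertex

$$\mathcal S=(\mathcal E-\hat\Pi\mathcal M^{-1}\hat\Pi)^{-1},\qquad \mathcal V=\hat a\mathcal M^{-1}\hat\Pi+\hat\Pi\mathcal M^{-1}\hat a-2\alpha . \tag{2.2}$$

After the shift $\alpha=\mathcal M^{-1}\Pi_ia_i+\alpha'$, the quadratic Yang–Mills Lagrangian is

$$\mathcal L_g=\tfrac12a_i\Big[\big(\tfrac12\{\mathcal E,\mathcal M\}-\Pi^2\big)\delta_{ij}-2[\Pi_i,\Pi_j]\Big]a_j+\tfrac12\alpha'\mathcal M^2\alpha' . \tag{2.3}$$

We have dropped terms containing $[\mathcal M,\Pi_i]\sim\lambda^3$.

The $\mathcal O(\lambda)$ components of the background quarks are $\eta^\dagger=X=-i\bar\chi_n$ and $\eta=Z=\frac i2(\bar n\cdot\gamma)\chi_n$. We write $A$ and $B$ for two insertions of $g\mathcal B_{n\perp}$ with labels $\omega_3$ and $\omega_4$, in this color order.

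Three background quantities are of order $\lambda^2$: the component $\xi^\dagger=Y$, the momentum $\delta=n\cdot p$ of $X$, and $\mathsf m=g\,n\cdot A$. The Dirac equation and Gauss's law eliminate them:

$$Y=-\frac{X_1\hat A}{\omega_{13}},\qquad \delta\,X=X_1\mathsf m-Y\hat B,\qquad \mathsf m=\frac{2(\omega_4-\omega_3)A\cdot B-4g^2T^a\,(X_3T^aZ_4)}{\omega_{34}^2}. \tag{2.4}$$

Subscripts on $X$ and $Z$ indicate their labels.

### 2.2 Loop integrals

After the expansion in $\lambda$, every background momentum is parallel to $n$. The propagators in a loop then form at most two groups, with $n\cdot\ell=u$ and $\bar u=1-u$ and transverse momenta $k$ and $-k$. A term with only one group is scaleless, since its denominators combine to $(\ell+xn)^2$.

Otherwise the $\bar n\cdot\ell$ integral restricts $u$ to $(0,1)$ and gives a sum over time orderings, with the following rules.

- After a set $S$ of background fields has been absorbed, a one-particle state gives $1/\omega_S$. A two-particle state gives $G_S=1/(\omega_S-E)$, where $E=k^2/(u\bar u)$.
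- A gluon line has a factor $\mathcal M^{-1/2}$ at each end, and $\alpha'$ exchange gives $1/u^2$.
- Each antiquark line and each closed quark loop gives $-1$.
- Vertices are read off from $-\mathcal L$. In particular, a background quark converts a hard gluon into a quark, or conversely, through $g(X\hat a\xi+\xi^\dagger\hat aZ)$.

Let the integrand $I$ be $u\bar u$ times the product of these factors. The measure is then

$$g^2\int\frac{du}{4\pi u\bar u}\int\frac{d^{2\bar\epsilon}k}{(2\pi)^{2\bar\epsilon}}=\frac{g^2}{(4\pi)^{2-\epsilon}\Gamma(\bar\epsilon)}\int_0^1du\,(u\bar u)^{-\epsilon}\int_0^\infty dE\,E^{-\epsilon},$$

with an average over the direction of $k$ understood. Define

$$\mathcal N=\frac{\alpha_s}{4\pi}\frac{e^{\epsilon\gamma_E}\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)},\qquad \varphi(\omega)=\Big(\frac{-\omega_2\omega-i0}{\mu^2}\Big)^{-\epsilon}. \tag{2.5}$$

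Square brackets denote divided differences of $\varphi(\omega)$, and braces denote those of $\omega\varphi(\omega)$. For example,

$$[4]=\varphi(\omega_4),\quad [4,34]=\frac{[34]-[4]}{\omega_3},\quad [4,34,\Omega]=\frac{[34,\Omega]-[4,34]}{\omega_{13}},\quad \{4,34\}=\frac{\omega_{34}[34]-\omega_4[4]}{\omega_3}.$$

Partial fractions and $\int_0^\infty dE\,E^{-\epsilon}/(E-\omega)=\Gamma(\epsilon)\Gamma(\bar\epsilon)(-\omega)^{-\epsilon}$ give the only integrals we need:

$$\begin{aligned} f(u)\,G_{S_0}\cdots G_{S_r}&\to(-1)^{r+1}\mathcal N\langle f\rangle\,[S_0,\dots,S_r],\\ f(u)\,E\,G_{S_0}\cdots G_{S_r}&\to(-1)^{r+1}\mathcal N\langle f\rangle\,\{S_0,\dots,S_r\}.\end{aligned}\tag{2.6}$$

Here $\langle f\rangle$ is the normalized average with weight $(u\bar u)^{-\epsilon}$, which also regulates the gauge denominators. It is symmetric under $u\leftrightarrow\bar u$, and

$$\Big\langle\frac1u\Big\rangle=\rho\equiv2-\frac1\epsilon,\qquad \Big\langle\frac1{u^2}\Big\rangle=-2\kappa,\quad \kappa\equiv\frac{1-2\epsilon}{1+\epsilon},\qquad \langle u\bar u\rangle=\frac{\bar\epsilon}{6-4\epsilon}. \tag{2.7}$$

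## 3 Operator Basis

We state the operators with outgoing labels and use the names of Ref. [4]. Restoring $\omega_2$, reversing the momenta and returning from $\sigma_i$ to $\gamma^\mu_\perp$ produces a common factor $-g^2/\omega_2$.

**Two quark–two gluon operators.** We define

$$\mathcal O_{\mathcal B2}=-\frac{g^2}{\omega_2}\,\bar\chi_{n,\omega_1}\Big[C_{\mu\nu}\,\mathcal B^\mu_{n\perp,\omega_3}\mathcal B^\nu_{n\perp,\omega_4}+C^T_{\mu\nu}\,{\rm tr}\big(\mathcal B^\mu_{n\perp,\omega_3}\mathcal B^\nu_{n\perp,\omega_4}\big)\Big]\chi_{\bar n,-\omega_2}H . \tag{3.1}$$

The two Dirac structures are

$$\mathsf a=\hat A\hat B\ \leftrightarrow\ \gamma_{\perp\mu}\gamma_{\perp\nu},\qquad \mathsf b=\hat B\hat A\ \leftrightarrow\ \gamma_{\perp\nu}\gamma_{\perp\mu}.$$

In four dimensions $\mathsf a$ selects the gluon helicities present at tree level, and $\mathsf b$ selects the opposite ones. We also use $s=A\cdot B=(\mathsf a+\mathsf b)/2$, $F_{ij}=A_iB_j-A_jB_i$ and $\hat F=(\mathsf a-\mathsf b)/2$.

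**Four quark operators.** We write $\mathcal O_{bq3}=-(g^2/\omega_2)C_{bq3}$ and $\mathcal O_{bq1}=-(g^2/\omega_2)C_{bq1}$, in the notation

$$\Gamma\otimes\Gamma'=\big(\bar\chi_{n,\omega_1}\Gamma\chi_{\bar n,-\omega_2}\big)\Big(\bar\chi_{n,\omega_3}\Gamma'\,\frac{\bar n\cdot\gamma}2\chi_{n,-\omega_4}\Big)H . \tag{3.2}$$

The $b$ quarks form the first bilinear in $\mathcal O_{bq3}$ and the second in $\mathcal O_{bq1}$. The other bilinear has a different flavor $q$. The color and Dirac structures are

$$t_1=T^a\otimes T^a,\quad t_+=T^aT^b\otimes T^aT^b,\quad t_-=T^aT^b\otimes T^bT^a,\quad D_r=\gamma_\perp^{\mu_1\cdots\mu_r}\otimes\gamma_{\perp\mu_1\cdots\mu_r},$$

where the Dirac matrices are antisymmetrized with unit weight. In four dimensions $D_3=0$, and $D_2=\mp2D_0$ when quarks 1 and 3 have equal or opposite helicities.

The operators $\mathcal O_{\mathcal B3}$, $\mathcal O_{bq2}$ and $\mathcal O_{bq4}$ follow by charge conjugation and $n\leftrightarrow\bar n$.

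## 4 Matching

The incoming quark in the background is $\xi_0=(1+\mathsf a/\omega_{34})\chi_{\bar n}$. The tree level current is therefore

$$(X-Y\hat\Pi)\xi_0=X\Big[1+\mathsf a\Big(\frac1{\omega_{13}}+\frac1{\omega_{34}}\Big)\Big]\chi_{\bar n},$$

in agreement with Ref. [4]. Solving the Dirac equations for $\psi$ and $\bar\psi$ to second order in $a$, and dropping scaleless terms, gives

$$\begin{aligned}\frac{J^{(1)}}{g^2}={}&X\,\mathcal{SVSV}\xi_0+Y(\hat a\mathcal M^{-1}-\mathcal M^{-1}\hat a)\,\mathcal{SV}\xi_0\\ &+\big[X\hat a+Y(\hat a\mathcal M^{-1}\hat\Pi-2\alpha)\big]\,\mathcal S\,(\hat\Pi\mathcal M^{-1}-\mathcal M^{-1}\hat\Pi)\,\mathcal{SV}\xi_0 ,\end{aligned}\tag{4.1}$$

with the two gluon fields contracted. The first term is a self energy. In the last term the gluon converts into an antiquark, which annihilates the quark at the current.

### 4.1 Leading Power Matching

Emission of a gluon with momentum $(u,k)$ has the vertex $-v_i(k)$, where

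$$v_i(k)=\frac{\hat k\sigma_i}{\bar u}+\frac{2k_i}u .$$

Absorption has the vertex $-v_i^\dagger(k)$, with the $\sigma$ matrices reversed. The current vertex is $K^0=\hat k/(u\bar u)$. The Clifford algebra gives

$$\begin{gathered}\sigma_i\hat p\,v_i(q)=\frac{2(\hat q\hat p-\epsilon u\,\hat p\hat q)}{u\bar u},\qquad \sigma_iv_i(q)=\frac{2(1-\bar\epsilon u)}{u\bar u}\hat q,\\ v_i^\dagger(p)v_i(q)=\frac{2[\hat q\hat p+(\bar u^2-\epsilon u^2)\hat p\hat q]}{(u\bar u)^2}.\end{gathered}\tag{4.2}$$

We abbreviate

$$\begin{aligned}N&=2(1-\epsilon u),& N_+&=2(\mathsf b-\epsilon u\,\mathsf a),\\ P&=2(1+\bar u^2-\epsilon u^2),& P_+&=2[\mathsf b+(\bar u^2-\epsilon u^2)\mathsf a],\end{aligned}$$

and define $N_-$ and $P_-$ by $\mathsf a\leftrightarrow\mathsf b$.

With no gluon insertions, Eq. (4.1) gives $I=-C_F(N/u)G_\Omega$. A nonzero $\delta$ changes the antiquark fraction to $u+\delta$. This multiplies both $K^0$ and the energy of the quark–antiquark state by $1-\delta\bar u/u$. Hence

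$$J^{(1)}=\mathcal NC_F[\Omega]\,(c_0-c_1\delta)\,X\chi_{\bar n},\qquad c_0=\Big\langle\frac Nu\Big\rangle=-\frac{2\bar\epsilon^2}\epsilon,\qquad c_1=\epsilon\Big\langle\frac{N\bar u}{u^2}\Big\rangle=2\bar\epsilon(\kappa+\epsilon). \tag{4.3}$$

By Eq. (2.4), the $c_1$ term contributes to the $\mathcal O(\lambda^2)$ operators. The analogous off-shell term for three-parton operators is discussed in Ref. [10].

### 4.2 bbgg

We separate color as for primitive amplitudes [13], writing the hard gluon as a $U(N_c)$ double line minus a $U(1)$ field. Since a single generator is traceless, there are three contributions.

- $L$, with weight $N_c/2$: both insertions lie on the open color line, which follows the incoming quark and the gluon.
- $R$, with weight $-1/(2N_c)$: both lie on the fermion line.
- $T$, with weight $1/2$: both lie on the closed color loop. We take $B$ to be the earlier insertion, since the other order is included in the integral over labels.

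**Quark–gluon state.** By Eqs. (2.2) and (2.3), one insertion changes the emission vertex to $-v_i(k-\zeta A)$ and the energy by $-2\zeta\,k\cdot A/(u\bar u)$. Two simultaneous insertions change the energy by $W$. Let $\theta$ indicate whether the incoming quark couples, and define the angular averages

$$N_W=\sigma_i\hat k\,(Wv)_i/E,\qquad P_W=u\bar u\,v_i^\dagger(Wv)_i/E .$$

With $\mathsf c=(1+\epsilon^2)\mathsf a-2\epsilon\mathsf b$, and with $F$ in $W$ acting on the gluon index, we have

| | $\zeta$ | $\theta$ | $W$ | $N_W$ | $P_W$ |
|---|---|---|---|---|---|
| $L$ | $-\bar u$ | 1 | $(s+2F)/u$ | $N(s+2\hat F/\bar\epsilon)/u$ | $Ps/u+4(u+2\bar u/\bar\epsilon)\hat F$ |
| $R$ | $u$ | 1 | $\mathsf a/\bar u$ | $2\mathsf a+2u\mathsf c/(\bar\epsilon\bar u)$ | $4\mathsf a+2u^2\mathsf c/(\bar\epsilon\bar u)$ |
| $T$ | $1$ | 0 | $s/(u\bar u)$ | $Ns/(u\bar u)$ | $Ps/(u\bar u)$ |

The wave functions of the quark–gluon state after zero, one and two insertions are

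$$\begin{gathered}\Phi^0=\frac{v(k)}E,\qquad \Phi^B=\zeta G_4\,v(B'),\qquad B'=B-\frac{2(k\cdot B)k}{k^2},\\ \Phi^{AB}=G_{34}\Big[-\frac{\theta\,v(k)\,\mathsf a}{\omega_{34}}+\frac{\zeta^2G_4}{u\bar u}\,v\Big(\frac{s\,k}{\bar\epsilon}+Fk\Big)+\frac{Wv(k)}E\Big].\end{gathered}\tag{4.4}$$

In the last line we replaced $2(k\cdot A)B'$ by $-(s/\bar\epsilon+F)k$. This is allowed because the rest of each diagram is linear in $k$ at fixed $E$, and because the symmetric traceless part of $A_iB_j$ cannot contribute to a rotational invariant.

**Self energy.** Without insertions the self energy is scaleless, and with one transverse insertion it is odd in $k$. The remaining term is $I_\Sigma/\omega_{34}$, where

$$\begin{aligned}I_\Sigma&=\bar u\big[-v_i^\dagger(k)\Phi_i^{AB}+\zeta v_i^\dagger(A)\Phi^B_i\big]\\ &=\frac{G_{34}}u\Big[\frac{\theta PE\,\mathsf a}{\omega_{34}}-P_W\Big]-\frac{\zeta^2G_4}{\bar\epsilon u^2\bar u}\big[P_-EG_{34}+\epsilon P_+\big].\end{aligned}\tag{4.5}$$

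**Conversion by $X$.** Insertions after the conversion dress the current vertex. They are absent for $L$, while for $R$ and $T$

$$\begin{aligned}K^A&=-\frac1{u\bar u}\Big[\hat A+2EG_\Omega\frac{(k\cdot A)\hat k}{k^2}\Big],\qquad K^{AB}_T=\frac{sG_\Omega K^0-2k\cdot B\,G_{14}K^A}{u\bar u},\\ K^{AB}_R&=-\frac{2k\cdot B}{\bar u}G_{14}K^A-\frac{2k\cdot A}uG_{13}K^B+\frac{G_\Omega}{u\bar u}\Big(\frac{\hat k\,\mathsf a}{\bar u}+\frac{\mathsf a\,\hat k}u\Big).\end{aligned}\tag{4.6}$$

Summing over the time of the conversion gives

$$I_V=-\bar u\,\sigma_i\big[K^0G_\Omega\Phi_i^{AB}+K^AG_{14}\Phi^B_i+K^{AB}G_1\Phi^0_i\big].$$

Using Eq. (4.2), this is

$$\begin{aligned}I_V={}&G_{34}G_\Omega\Big[\frac{\theta NE\,\mathsf a}{u\,\omega_{34}}-\frac{N_W}u-\frac{\zeta^2N_-EG_4}{\bar\epsilon u^2\bar u}\Big]\\ &-\frac{\zeta G_{14}}{\bar\epsilon u^2\bar u}\Big[G_4(\epsilon N_++N_-EG_\Omega)+G_1(N_++2NsEG_\Omega)\Big]-\frac{N_W}uG_1G_\Omega\\ &-\frac{G_1}{\bar\epsilon u^2}\Big[G_{13}(N_-+2NsEG_\Omega)+N(\mathsf b-\epsilon\mathsf a)G_\Omega\Big].\end{aligned}\tag{4.7}$$

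For $L$ only the first line is present, for $T$ the first two, and for $R$ all three.

**Conversion by $Y$.** These terms occur for $L$ and $R$, and need one further insertion. Eq. (4.1) gives

$$I_Y\hat B=\frac{\bar u}u\Big[\hat k\sigma_i\big(K^0G_\Omega\Phi^B_i+K^BG_{13}\Phi_i^0\big)+\beta_iK^0G_\Omega\Phi^0_i-(1+u)\sigma_i\Phi^B_i-4K^BG_{13}\Big]. \tag{4.8}$$

Here $\beta_i$ is the insertion at the conversion vertex, equal to $2B_i$ for $L$ and $\sigma_i\hat B$ for $R$. The last term is $\alpha'$ exchange. After averaging,

$$I_Y=-\frac{2\zeta G_4}{\bar\epsilon u^2}\big[(\bar\epsilon-\epsilon^2u)EG_\Omega-\epsilon(1+u)(1-\bar\epsilon u)\big]+\frac1{\bar\epsilon u^2}\begin{cases}NG_\Omega,&L,\\ \epsilon NG_\Omega+2G_{13}[\bar\epsilon+\epsilon^2u+(1+\epsilon u)EG_\Omega],&R.\end{cases}\tag{4.9}$$

**Insertion of $\mathsf m$.** This shifts $\mathcal M$ on the gluon line for $L$ and on the fermion line for $R$. It produces

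$$\Phi^{\mathsf m}_{L,i}=\frac{\mathsf m\,G_{34}}u\Big[\frac{2k_i}u+\big(u-\tfrac12\big)v_i(k)\Big],\quad \Phi^{\mathsf m}_{R,i}=-\frac{\mathsf m\,G_{34}}{\bar u}\sigma_i\hat k,\quad K_R^{\mathsf m}=\mathsf m\Big(\frac1{u^2}-\frac1{\bar u^2}\Big)\Omega G_\Omega\hat k . \tag{4.10}$$

For $L$ there is also a factor $1-\mathsf m/(2u)$ at the far end of the gluon line. The coefficients of $\mathsf m$ are

$$\begin{aligned}I_{M,L}&=-\frac{EG_{34}}{u^2\omega_{34}}\big[2\bar u(1+\bar u)+(u-\tfrac12)P\big]-\frac{G_\Omega}{u^2}\Big(EG_{34}\big[2\bar u+(u-\tfrac12)N\big]-\frac N2\Big),\\ I_{M,R}&=\frac{2(1-\bar\epsilon u)EG_{34}}{\omega_{34}}+2\epsilon EG_{34}G_\Omega-N\Big(\frac{\bar u}{u^2}-\frac1{\bar u}\Big)\Omega G_1G_\Omega .\end{aligned}\tag{4.11}$$

**Result.** We integrate with Eq. (2.6), include the $c_1$ term of Eq. (4.3), and use Eq. (2.4). The coefficients in Eq. (3.1) are

$$\boxed{\begin{gathered}C=\mathsf a\Big(\frac1{\omega_{13}}+\frac1{\omega_{34}}\Big)+\mathcal N\Big(\frac{N_c}2f_L-\frac{f_R}{2N_c}\Big),\qquad C^T=\frac{\mathcal N}2f_T,\\ f_c=\frac{\Sigma_c}{\omega_{34}}+V_c-\frac{\mathsf a\,Y_c}{\omega_{13}}+\frac{2s(\omega_4-\omega_3)}{\omega_{34}^2}M_c,\qquad c=L,R,T.\end{gathered}}\tag{4.12}$$

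Let $\Delta_s=\{4,34\}-\bar\epsilon[34]-\epsilon[4]$ and $\Delta_F=\{4,34\}-[34]+\epsilon[4]$. The leading color functions are

$$\begin{aligned}\Sigma_L&=-\frac{8-3\epsilon+\epsilon^2}{\epsilon(1+\epsilon)}\,s\,\Delta_s+\hat F\Big(\frac{4+\epsilon}\epsilon\Delta_F+\epsilon[34]\Big),\\ V_L&=c_0\mathsf a\frac{\{34,\Omega\}}{\omega_{34}}+\kappa\big((3-\epsilon)\mathsf a-(1+\epsilon)\mathsf b\big)[34,\Omega]+2\Big(\frac\kappa\epsilon\mathsf a+\mathsf b\Big)\{4,34,\Omega\},\\ Y_L&=2\Big(\frac{\bar\epsilon\kappa}\epsilon+\epsilon\Big)\{4,\Omega\}+(2\kappa-3\epsilon)[4]+(2\kappa+c_1)[\Omega],\\ M_L&=\frac{3\bar\epsilon}{1+\epsilon}\big(\{34,\Omega\}-2[34]\big)+(\kappa\bar\epsilon-c_1)[\Omega].\end{aligned}\tag{4.13}$$

The subleading color functions are

$$\begin{aligned}\Sigma_R={}&\Big(4\mathsf b-\frac{\bar\epsilon(2-\epsilon)}\epsilon\mathsf a\Big)[34]-\frac{2\rho\mathsf a+(3-\epsilon)\mathsf b}{\bar\epsilon}\{4,34\}+\frac\epsilon{\bar\epsilon}\big((3-\epsilon)\mathsf a+2\rho\mathsf b\big)[4],\\ V_R={}&c_0\mathsf a\frac{\{34,\Omega\}}{\omega_{34}}+2\Big(\frac\rho{\bar\epsilon}\mathsf a+\mathsf b\Big)\{4,34,\Omega\}\\ &+\frac{2\rho}{\bar\epsilon}\Big((2\mathsf a-\epsilon\mathsf b)\{4,14,\Omega\}+2(2-\epsilon)s\,\{1,14,\Omega\}\\ &\qquad\quad-(2\mathsf b-\epsilon\mathsf a)\big(\epsilon[4,14]+[1,14]\big)-(\bar\epsilon\mathsf a+\mathsf c)\big([34,\Omega]+[1,\Omega]\big)\Big)\\ &+2\kappa\Big(\frac{2\mathsf a-(1+\epsilon)\mathsf b}{\bar\epsilon}[1,13]-2s\,\{1,13,\Omega\}+(\mathsf b-\epsilon\mathsf a)[1,\Omega]\Big),\\ Y_R={}&-2\Big(\rho-\frac{\epsilon^2}{\bar\epsilon}\Big)\{4,\Omega\}+\frac{2-3\epsilon-3\epsilon^2}{\bar\epsilon}[4]+(2\epsilon\kappa+c_1)[\Omega]\\ &+\frac{2\kappa}{\bar\epsilon}\Big((2-\epsilon+\epsilon^2)[13]-(3+\epsilon)\{13,\Omega\}\Big),\\ M_R={}&-(1+\epsilon)[34]+2\epsilon\{34,\Omega\}-\frac{4\kappa}\epsilon\,\Omega\,[1,\Omega]-c_1[\Omega].\end{aligned}\tag{4.14}$$

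For the trace structure $Y_T=M_T=0$, and

$$\begin{aligned}\Sigma_T={}&\frac{2\kappa(1+4\epsilon-\epsilon^2)}{\epsilon\bar\epsilon}\,s\,\Delta_s-\frac{2\rho(3+\epsilon)}{\bar\epsilon}\hat F\Delta_F,\\ V_T={}&-\frac{4\kappa(1+\epsilon-\epsilon^2)}{\epsilon\bar\epsilon}\,s\,\Big(\Delta_-+2\{1,14,\Omega\}-\bar\epsilon[34,\Omega]-\bar\epsilon[1,\Omega]\Big)\\ &-\frac{4\kappa(1+3\epsilon+\epsilon^2)}{\epsilon\bar\epsilon}\hat F\Delta_+,\\ \Delta_\pm={}&\{4,34,\Omega\}+\{4,14,\Omega\}\pm\big(\epsilon[4,14]+[1,14]\big).\end{aligned}\tag{4.15}$$

Only the part of $f_T$ that is symmetric under $(\omega_3,\mathsf a)\leftrightarrow(\omega_4,\mathsf b)$ contributes to Eq. (3.1). We used this to drop a term proportional to $\hat F[34]$ from $\Sigma_T$.

### 4.3 bbqq

**The operator $\mathcal O_{bq3}$.** A closed $b$ loop through the current has an odd number of Dirac matrices and vanishes. The $q\bar q$ pair can therefore enter in only two ways: through the quark term of $\mathsf m$ in Eq. (2.4), or through two conversions on the gluon line.

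For a gluon going from $(j,b)$ to $(i,a)$, the two conversions insert

$$\frac{g^2}u\big[G_4\,X_3\sigma_i\sigma_jT^aT^bZ_4-G_3\,X_3\sigma_j\sigma_iT^bT^aZ_4\big].$$

This has the same structure in $i,j$ as $W$ in row $L$ of the table, so the contractions can be read off there. The first term gives

$$I=-t_+\frac{G_4G_{34}}{u^2}\Big[\frac{PD_0+u(u+2\bar u/\bar\epsilon)D_2}{\omega_{34}}+NG_\Omega\Big(D_0+\frac{D_2}{2\bar\epsilon}\Big)\Big].$$

The second follows from $t_+\to-t_-$, $G_4\to G_3$ and $D_2\to-D_2$. Therefore

$$\boxed{\begin{aligned}\frac{C_{bq3}}{\mathcal N}={}&-\frac{2\,t_1D_0}{\omega_{34}^2}\Big(N_cM_L-\frac{M_R}{N_c}\Big)\\ &+t_+\big(h_0(4)D_0+h_2(4)D_2\big)-t_-\big(h_0(3)D_0-h_2(3)D_2\big),\end{aligned}}\tag{4.16}$$

where

$$h_0(j)=-2\bar\epsilon\Big(1+\frac{2\kappa}\epsilon\Big)\frac{[j,34]}{\omega_{34}}-2\kappa\bar\epsilon\,[j,34,\Omega],\qquad h_2(j)=\frac{2-\epsilon}\epsilon\frac{[j,34]}{\omega_{34}}-\kappa\,[j,34,\Omega].$$

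**The operator $\mathcal O_{bq1}$.** At tree level $X_1$ converts the incoming quark $q$ into a gluon. Then $Z_4$ converts the gluon into a $b$ quark, which meets $X_3$ at the current. This gives $t_1D_1/(\omega_1\omega_{14})$, and charge conjugation of the $b$ line adds $3\leftrightarrow4$.

At one loop, quartic vertices and the cubic term in the current produce only scaleless tadpoles. We need two further vertices,

$$U_i=\frac{\hat k\sigma_i}u-\frac{\sigma_i\hat k}{\bar u},\qquad w_{ijl}=2\Big(\frac{\delta_{il}k_j}u+\frac{\delta_{ij}k_l}{\bar u}-\delta_{jl}k_i\Big).$$

An antiquark with fraction $u$ and a quark merge into a gluon $(i,c)$ through $U_iT^c$. Two gluons $(j,d,u)$ and $(l,e,\bar u)$ merge through $-if^{dec}w_{ijl}$. The splitting vertices are the Hermitian conjugates.

Consider first the diagrams in which one gluon joins the two quark lines. The abelian and nonabelian corrections to a conversion vertex combine into a function $\nu(u)$. The boxes that contain both $X_3$ and $Z_4$ and end on the current combine into $\tau(u)$. With $C_-=C_F-C_A/2$,

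$$\begin{aligned}E\,\nu(u)\,\sigma_i&=C_-\bar u\,\sigma_jU_iv_j(k)+\tfrac12C_Aw_{ijl}\sigma_lv_j(k),\\ E\,\tau(u)\,\sigma_i&=C_-\sigma_jU_i^\dagger\hat k\sigma_j/\bar u-\tfrac12C_Aw_{ijl}\sigma_jK^0\sigma_l .\end{aligned}$$

The angular averages are

$$\begin{aligned}\nu(u)&=C_-\Big(\frac{2\bar u^2}u+\frac{2\epsilon^2\bar u-\epsilon N}{\bar\epsilon}\Big)+C_A\Big(\frac{1+\bar u}u+\frac{1-\epsilon u}{\bar\epsilon\bar u}-\frac{1-\bar\epsilon u}{\bar\epsilon}\Big),\\ \tau(u)&=2\epsilon C_-\Big(1-\frac{\epsilon u}{\bar\epsilon\bar u}\Big)-C_A\Big(\frac1{u\bar u}-\frac\epsilon{\bar\epsilon}\Big).\end{aligned}$$

Up to $3\leftrightarrow4$ and $u\leftrightarrow\bar u$, the complete list is

| Subgraph | Integrand | Integral$/\mathcal N$ |
|---|---|---|
| gluon self energy | $2\big[C_A(\frac{\bar u}u+\frac u{\bar u}+u\bar u)+T_Fn_f(1-\frac{2u\bar u}{\bar\epsilon})\big]EG_1$ | $\pi_g\,\omega_1[1]$ |
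| $b$ self energy | $C_F(P/u)EG_{14}$ | $\pi_q\,\omega_{14}[14]$ |
| $q\to g$ vertex | $-\nu(u)G_1$ | $\nu\,[1]$ |
| $g\to b$ vertex | $\nu(u)EG_1G_{14}$ | $\nu\,\{1,14\}$ |
| current vertex | $C_F(N/u)EG_{14}G_\Omega$ | $C_Fc_0\{14,\Omega\}$ |
| boxes | $-\tau(u)EG_1G_{14}G_\Omega$ | $\tau\,\{1,14,\Omega\}$ |

with

$$\begin{aligned}\pi_g&=\frac{4\bar\epsilon C_A}\epsilon-\frac{\bar\epsilon(C_A+4T_Fn_f)}{3-2\epsilon},& \nu&=C_F\Big(1-\frac2\epsilon-2\epsilon\Big)+C_A\Big(4-\frac2\epsilon+\epsilon\Big),\\ \pi_q&=\frac{\bar\epsilon(4-\epsilon)}\epsilon C_F,& \tau&=4\epsilon C_F-C_A\Big(2\rho+2\epsilon-\frac\epsilon{\bar\epsilon}\Big).\end{aligned}\tag{4.17}$$

In the remaining diagrams two gluons are exchanged. The quark $q$ emits gluon $j$ and is later converted by $X_1$ into gluon $l$. For the color structure $t_+$ there are three possibilities:

- $X_3$ converts $l$ into an antiquark, which absorbs $j$.
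- $Z_4$ converts $j$ into a quark, which absorbs $l$.
- Both gluons convert, and the pair annihilates at the current.

In this order they give

$$\begin{aligned}I=t_+\frac{\sigma_lv_j(k)}E\otimes\Big[&\sigma_lv_j(k)\frac{G_1G_{13}}{\omega_{13}}+\Big(\frac{\sigma_l\hat k}u+\frac{2k_l}{\bar u}\Big)\sigma_j\frac{(G_1+G_4)G_{14}}{\omega_{14}}\\ &+\sigma_lK^0\sigma_j\,(G_1G_{13}+G_1G_{14}+G_4G_{14})G_\Omega\Big].\end{aligned}\tag{4.18}$$

Let $O=\sigma_i\sigma_j\sigma_l\otimes\sigma_i\sigma_j\sigma_l=D_3+(4-6\epsilon)D_1$. The three Dirac structures average to

$$\frac{uO}{2\bar\epsilon\bar u}+\frac{4D_1}u,\qquad \frac O{2\bar\epsilon}+2D_1\Big(\frac{\bar u}u+\frac u{\bar u}+\frac1{\bar\epsilon}\Big),\qquad \frac O{2\bar\epsilon\bar u}+\frac{2D_1}u .$$

Charge conjugation of the $b$ line supplies the $t_-$ terms. The result is

$$\boxed{C_{bq1}=\frac{t_1D_1}{\omega_1}\Big(\frac1{\omega_{14}}+\mathcal N\,\Xi_1\Big)+\mathcal N\,t_+\Xi_2+\big(3\leftrightarrow4,\ t_+\to-t_-,\ D_3\to-D_3\big),}\tag{4.19}$$

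where

$$\begin{aligned}\Xi_1={}&\frac{(\nu+\pi_g)[1]+\nu\{1,14\}+\pi_q[14]+C_Fc_0\{14,\Omega\}}{\omega_{14}}+\tau\{1,14,\Omega\},\\ \Xi_2={}&\Big(\frac{11\epsilon-6}\epsilon D_1-\frac{D_3}{2\epsilon}\Big)\frac{[1,13]}{\omega_{13}}+\Big(\frac{D_3}{2\bar\epsilon}-\frac{4-12\epsilon+7\epsilon^2}{\epsilon\bar\epsilon}D_1\Big)\frac{[1,14]+[4,14]}{\omega_{14}}\\ &-\frac\rho{2\bar\epsilon}\big((8-10\epsilon)D_1+D_3\big)\big([1,13,\Omega]+[1,14,\Omega]+[4,14,\Omega]\big).\end{aligned}$$

### 4.4 bbbb

For identical flavors, the current lies either on the fermion line containing $\chi_{\bar n}$ or on the other line. These are the two cases just computed, so

$$\mathcal O_{bb1}=\big(\mathcal O_{bq3}+\mathcal O_{bq1}\big)\big|_{q=b},$$

and $\mathcal O_{bb2}$ is its charge conjugate. In four dimensions a Fierz transformation maps the $D_1$ term onto the helicity operators of Ref. [4]. We keep the two terms separate and retain $D_3$, so that the bare result does not depend on a choice of evanescent scheme.

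### 4.5 Expansion in $\epsilon$

Let $L(\omega)=\ln[(-\omega_2\omega-i0)/\mu^2]$. The poles and finite parts of all coefficients follow by inserting

$$\mathcal N\varphi=\frac{\alpha_s}{4\pi}\frac1{1-2\epsilon}\Big[\frac1\epsilon-L+\epsilon\Big(\frac{L^2}2-\frac{\pi^2}{12}\Big)+\mathcal O(\epsilon^2)\Big]$$

into the divided differences. We display them for Eq. (4.16), which has no tree level term. In units of $\alpha_s/(4\pi)$, with $L_S=L(\omega_S)$ and with $f[\cdots]$ a divided difference of $f$,

$$\begin{aligned}\mathcal NM_L&=-\frac4\epsilon-2L_\Omega+6L_{34}-3\omega_{34}\,L[34,\Omega],\\ \mathcal NM_R&=\frac{4\Omega\,L[1,\Omega]-3}\epsilon+1+2L_\Omega+L_{34}-\Omega\,(2L^2+4L)[1,\Omega],\\ \mathcal Nh_0(j)&=\frac{(4L/\epsilon-2L^2-6L)[j,34]}{\omega_{34}}+2L[j,34,\Omega],\\ \mathcal Nh_2(j)&=\frac{(-2L/\epsilon+L^2-3L)[j,34]}{\omega_{34}}+L[j,34,\Omega].\end{aligned}\tag{4.20}$$

## 5 Cross Checks

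Throughout this section a label is set to zero before integrating, so that $\varphi(0)=0$.

### 5.1 Comparison with known coefficients

The finite part of Eq. (4.3) at $\delta=0$ gives

$$C^{(0)}=1+\frac{\alpha_sC_F}{4\pi}\Big(-L_\Omega^2-2+\frac{\pi^2}6\Big).$$

This is the known scalar coefficient, Eq. (3.3) of Ref. [8], up to normalization. The one-loop expression quoted in Ref. [4] is instead that of the vector current. The scalar one should be used in the relations given there for the ultrasoft operators.

The residue of Eq. (4.19) at $\omega_1=0$ is the coefficient of the $\mathcal O(\lambda)$ operator $(b\bar b)_n\,g_{\bar n}$. As $\omega_4\to0$ it must factorize into $C^{(0)}$ and a radiative jet function [7, 8]. It does so, with $\nu+\pi_q=(C_F-C_A)(2/\epsilon-4-\epsilon)$. The finite part of the jet function is then

$$1+\frac{\alpha_s}{4\pi}(C_F-C_A)\Big(L_4^2-1-\frac{\pi^2}6\Big),$$

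in agreement with Eq. (3.5) of Ref. [8].

A transverse derivative enters $\Pi_i$ exactly as a gluon with zero label on the open color line. The three-parton operator with a $\mathcal P_\perp$ insertion is therefore obtained from $C$ at $\omega_3=0$.

To test the method at $\mathcal O(\lambda^2)$, we repeated the $L$ calculation at $\omega_3=0$ for the vector current $\eta^\dagger\sigma_i\xi+\xi^\dagger\sigma_i\eta$. Set $\Omega=1$, $L_\Omega=0$, $x=\omega_4$ and $\bar x=1-x$. The totally antisymmetric Dirac structure has the coefficient

$$\frac1{x\bar x}-\frac{\alpha_sN_c}{8\pi\bar x}\Big[\frac1x\Big(\frac2{\epsilon^2}+\frac3\epsilon+7-\frac{\pi^2}6\Big)+\frac3\epsilon+3+\frac{(6/\epsilon+15)\ln x-3\ln^2x}{\bar x}\Big].$$

This equals $-C_5^{(B2)}$ in Eqs. (3.16) and (3.17) of Ref. [10] at leading color.

### 5.2 Reparametrization invariance

Reparametrization invariance [14] relates two different boundaries of Eq. (4.12). Subtract the tree level current times the leading power coefficient evaluated at the exact Higgs virtuality. This product is invariant by itself. For $c=L,R$ the remainder is

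$$\tilde f_c=f_c-c_0[\Omega]\Big(\frac{\mathsf a}{\omega_{34}}+\frac{\bar\epsilon\,\mathsf a}{\omega_{13}}-\frac{2\epsilon s(\omega_4-\omega_3)}{\omega_{34}^2}\Big).$$

Now give the $\bar n$-collinear quark a transverse momentum $p$ at zero Higgs transverse momentum, and consider one gluon with label $\omega$ and transverse momentum $p_g$. Two terms contribute: $B\to p$ at $\omega_4=0$, and $A\to p+p_g$ at $\omega_3=0$. Their sum can depend only on the relative momentum $p_g+\omega p/\Omega$ in the $n$-collinear sector. Hence

$$\tilde f_c\big|_{\omega_3=\omega,\ \omega_4=0}=-\frac{\omega_1}\Omega\,\tilde f_c\big|_{\omega_3=0,\ \omega_4=\omega,\ \mathsf a\leftrightarrow\mathsf b}. \tag{5.1}$$

Eqs. (4.13) and (4.14) satisfy this identity exactly in $\epsilon$. For $L$ both sides equal

$$\mathsf a\Big(2\kappa\frac{[\omega]}\omega-2[\omega,\Omega]-2(\kappa+\epsilon)\frac{[\Omega]}\Omega\Big)+\mathsf b\Big((2\kappa-\epsilon)\frac{[\omega]}\omega-2(\kappa-\epsilon)[\omega,\Omega]\Big).$$

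For $R$ both sides equal $1/\bar\epsilon$ times

$$\begin{aligned}&\mathsf a\Big(2(1-2\epsilon)\frac{[\omega]}\omega-2\epsilon[\omega,\Omega]+2\kappa(2-\epsilon+\epsilon^2)[1,\Omega]-c_1\frac{[\Omega]}\Omega\Big)-8\kappa s\,\frac{\Omega[1,\Omega]+\epsilon[1]}\omega\\ &+\mathsf b\Big((2-3\epsilon-\epsilon^2)\frac{[\omega]}\omega-2(1-2\epsilon-\epsilon^2)[\omega,\Omega]-2\kappa\epsilon(3+\epsilon)[1,\Omega]\Big).\end{aligned}$$

For $T$, a gluon with zero label only shifts the loop momentum. The symmetrized $f_T$ must therefore vanish when either gluon label is zero, and Eq. (4.15) has this property.

## 6 Conclusion

We have computed the one-loop Wilson coefficients of all $\mathcal O(\lambda^2)$ operators for the scalar quark current with three fields in one collinear sector. Together with Refs. [7, 8, 10], this determines at one loop every hard coefficient that enters the $\mathcal O(\lambda^2)$ cross section in the classification of Ref. [4].

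The results are bare and exact in $\epsilon$. They retain the separate powers $\omega_i^{-\epsilon}$ and $\omega_{ij}^{-\epsilon}$, which are needed when convolutions with jet functions diverge as one or two partons become soft.

We have not compared the poles with the anomalous dimensions of Ref. [5], nor the limit $\omega_3=0$ with the scalar current appendix of Ref. [10]. Natural next steps are the endpoint subtractions for these operators, the operators with a gluon in each sector, and the four-parton coefficients of the vector current.

## A Supersymmetric Ward Identities

The four-quark results can be tested against the gluonic ones at generic labels by passing to $\mathcal N=1$ Yang–Mills theory and using Ward identities [15]. This appendix is a check and is not part of the derivation.

One supercharge annihilates both the chiral current and the $\bar n$-collinear state. On the $n$-collinear fields it acts as $g_1\to\Lambda$ and $\bar\Lambda\to\omega g_2$. Here $\Lambda$ is the gluino, and $g_1$ and $g_2$ are the helicities that $\mathsf a$ selects for $B$ and $A$. Let $x,y,z$ be the labels in color order, and define

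$$c_\pm=h_0(4)\pm2h_2(4)+\frac{4(M_L+M_R)}{\omega_{34}^2}.$$

Let $f^{\mathsf a}$ be the $\mathsf a$ component of $f_L+f_R$. With arguments ordered as $(\omega_1,\omega_3,\omega_4)$, the first identity is

$$f^{\mathsf a}(x,y,z)-f^{\mathsf a}(z,y,x)=-\frac y2\big[c_+(x,y,z)-c_+(z,y,x)\big].$$

Since the regulator breaks supersymmetry, we compare integrands at $\epsilon=0$. We take the coefficient of $1/(z-E)$ at $E=z$, and let $u$ be the fraction of the line that absorbs $z$. Both sides equal

$$\frac2{u^2}\Big(\frac1{x+y}+\frac1{y+z}\Big)-\frac{4y\Omega}{(x+y)^3}\Big(\frac{\bar u}{u^2}-\frac1{\bar u}\Big).$$

The second identity relates color ordered coefficients,

$$C(\Lambda,g_1,g_2)-C(g_1,\Lambda,g_2)=z\,C(\Lambda,\Lambda,\bar\Lambda).$$

On the same cut, the two terms on the left come from the $\mathsf b$ part of Eq. (4.5), with $\zeta^2\to(u^2+\bar u^2)/2$ and $\zeta^2\to-u\bar u$ respectively. The coefficient on the right is the sum of $C_Ac_-/4$ and Eq. (4.19), the latter evaluated with $\omega_1=z$, $C_F=C_A=2T_Fn_f$, $t_-\to C_At_1/2$ and $t_+\to0$. After using $u\leftrightarrow\bar u$ and integrating the polynomial terms, both sides equal

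$$C_A\,z\Big[\frac{2/u-3}{x(x+z)}-\frac{1/u^2-3/u+3}{y(y+z)}\Big].$$
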